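\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Borel-Cantelli and waiting time: a short proof]{A short proof that the dynamical Borel-Cantelli property implies the waiting time law}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Galatolo and Kim proved that if decreasing sequences of concentric balls have the dynamical Borel-Cantelli property, then the waiting time for a small ball is, on a logarithmic scale, the inverse of its measure. This holds along a sequence of radii under the plain property, and along all radii under the strong one. We give a short proof of their theorem in its full generality. Both parts come from one construction, in which the $k$-th ball is kept as the target until it has collected $2^k$ expected visits. The proof also gives an error term.
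\end{abstract}

\maketitle

\section{Introduction}

By the first Borel-Cantelli lemma, if the probabilities of a sequence of events have a finite sum, then almost surely only finitely many of them occur. By the second, if the sum is infinite and the events are independent, then almost surely infinitely many occur.

Let $T$ preserve a probability measure $\mu$ on $X$, and consider the events $T^nx\in A_n$, where $\sum\mu(A_n)=\infty$. They are rarely independent, so the conclusion of the second lemma becomes a property which may or may not hold. One calls $\{A_n\}$ Borel-Cantelli (BC) if it does hold, and strongly Borel-Cantelli (SBC) if moreover the number of events occurring up to time $N$ is almost surely asymptotic to its mean. Such properties are known for natural targets in expanding and hyperbolic systems (see e.g.\ \cite{Ph}, \cite{CK}). They can fail for decreasing concentric balls even in a mixing system \cite{F}.

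A second way to describe how an orbit approaches a target $A$ is the waiting time
\[
\tau_A(x)=\min\{n\ge 1: T^nx\in A\},\qquad \min\emptyset=\infty .
\]
For balls $B(y,r)$ in a chaotic system, one expects the quotient
\begin{equation}\label{R}
R(x,r)=\frac{\log\tau_{B(y,r)}(x)}{-\log\mu(B(y,r))}
\end{equation}
to tend to $1$ as $r\to0$, for almost every $x$. Galatolo and Kim \cite[Theorem~2.4]{GK} proved that the BC property of decreasing concentric balls gives $\liminf R=1$, and that the SBC property gives $\lim R=1$.

The difficulty in their theorem is that $r\mapsto\mu(B(y,r))$ may jump by arbitrarily large factors, so there may be no ball of measure close to $1/n$ to serve as the $n$-th target. In \cite{GK} the radii are sorted into windows, and a sequence of targets is built whose measures imitate the harmonic series across the gaps. Its partial sums are then controlled by five separate estimates. The recent extension by Bajovi\'c and Petkovi\'c \cite{BP} keeps this construction and its case analysis. Shorter arguments are known for more regular measures. Galatolo \cite{G07} assumes that the local dimension exists, while Holland, Nicol and T\"or\"ok \cite[Section~3]{HNT} and Persson \cite[Section~6]{P} use balls of prescribed measure.

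In this note we prescribe the expected number of visits to each ball, and let the measure of the ball decide how long it remains the target. Jumps then play no role. If the $k$-th ball receives $2^k$ expected visits, the SBC property forces the actual number of visits to roughly double during its turn, so that ball is visited. The cost is a factor of order $2^k$ in the waiting time, which is negligible at the scale of measures $2^{-k^2}$.

Several ingredients come from \cite{GK}: the union bound for the lower estimate (which goes back to \cite{G05}), the repetition of balls to obtain a divergent series, the use of a smallest closed ball, and the observation that a long wait stops the count of visits from growing. What we add is the choice of block lengths and of scale, which removes the windows and the estimates on partial sums.

Section~\ref{main} contains the whole proof (Theorem~\ref{bcwt}). The only outside result it uses is the first Borel-Cantelli lemma. In Section~\ref{other}, which is not needed for the theorem, we apply the same argument under other assumptions.

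\section{From Borel-Cantelli to waiting time}\label{main}

Let $(X,d)$ be a metric space, $\mu$ a Borel probability measure without atoms, and $T:X\to X$ a map preserving $\mu$. Unless specified, the balls may be taken all open or all closed. As in \cite{GK}, a decreasing sequence may repeat a term. Logarithms are in base $2$, which does not affect \eqref{R}.

Fix any $y\in X$ such that $\mu(B(y,r))>0$ for all $r>0$. (At other points \eqref{R} is undefined, being almost surely $\infty/\infty$ for small $r$.) Since $y$ is not an atom, every small $r$ has a \emph{level}, the integer $k\ge1$ such that
\begin{equation}\label{level}
2^{-(k+1)^2}\le\mu(B(y,r))<2^{-k^2},
\end{equation}
and the level tends to infinity as $r\to0$.

We begin with the lower bound, which holds in every system (cf.\ \cite[Proposition~2.1]{GK}).

\begin{proposition}\label{lower}
For almost every $x$ we have $\liminf_{r\to0}R(x,r)\ge1$.
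\end{proposition}

\begin{proof}
Let $U_k$ be the union of the balls $B(y,r)$ of measure less than $2^{-k^2}$. It is the union of an increasing sequence of such balls, so $\mu(U_k)\le2^{-k^2}$. By invariance of $\mu$,
\[
\mu\{x:\tau_{U_k}(x)\le2^{k^2-k}\}\le2^{k^2-k}\mu(U_k)\le2^{-k}.
\]
By the first Borel-Cantelli lemma, almost every $x$ has $\tau_{U_k}(x)>2^{k^2-k}$ for all large $k$. If $r$ is small and has level $k$, then $B(y,r)\subset U_k$, and hence
\begin{equation}\label{low}
\log\tau_{B(y,r)}(x)>k^2-k .
\end{equation}
Thus $R(x,r)>(k^2-k)/(k+1)^2$, which tends to $1$.
\end{proof}

\begin{definition}
For a sequence of measurable sets $\{A_n\}$, put
\[
S_N(x)=\#\{1\le n\le N:T^nx\in A_n\},\qquad E_N=\sum_{n=1}^N\mu(A_n).
\]
The sequence is \emph{divergent} if $E_N\to\infty$. A divergent sequence is BC if $S_N(x)\to\infty$ for almost every $x$, and SBC if $S_N(x)/E_N\to1$ for almost every $x$.
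\end{definition}

Both upper bounds come from the next lemma.

\begin{lemma}\label{blocks}
Let $C_1\supset C_2\supset\cdots$ be sets of positive measure. Form the sequence $\{A_n\}$ by listing them in order, with $C_k$ repeated $\ell_k=\lceil 2^k/\mu(C_k)\rceil$ times. Then $\{A_n\}$ is decreasing and divergent. For almost every $x$, the inequality
\begin{equation}\label{hit}
\tau_{C_k}(x)\le\frac{2^{k+2}}{\mu(C_k)}
\end{equation}
holds for infinitely many $k$ if $\{A_n\}$ is BC, and for all large $k$ if $\{A_n\}$ is SBC.
\end{lemma}

\begin{proof}
The $k$-th block ends at time $N_k=\ell_1+\dots+\ell_k$, and the measures of its terms add up to a number between $2^k$ and $2^k+1$. Each of the first $N_k$ terms contains $C_k$. Therefore
\[
E_{N_k}/2^{k+1}\to1\qquad\text{and}\qquad N_k\,\mu(C_k)\le E_{N_k}\le2^{k+2}.
\]
If $S_{N_k}(x)>S_{N_{k-1}}(x)$, then $T^nx\in C_k$ for some $n\le N_k$, and \eqref{hit} follows. In the BC case this happens for infinitely many $k$, because $S_N(x)\to\infty$. In the SBC case it happens for all large $k$, because $S_{N_k}(x)/S_{N_{k-1}}(x)\to2$.
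\end{proof}

We can now prove the theorem of Galatolo and Kim. Its assumptions are needed only at the chosen center $y$.

\begin{theorem}\label{bcwt}
(i) If all decreasing divergent sequences of balls centered at $y$ are BC, then
\[
\liminf_{r\to0}\frac{\log\tau_{B(y,r)}(x)}{-\log\mu(B(y,r))}=1\quad\text{for a.e.\ }x.
\]
(ii) Let the balls be closed. If all decreasing divergent sequences of balls centered at $y$ are SBC, then
\[
\lim_{r\to0}\frac{\log\tau_{B(y,r)}(x)}{-\log\mu(B(y,r))}=1\quad\text{for a.e.\ }x.
\]
\end{theorem}

\begin{proof}
By Proposition~\ref{lower}, only the upper bounds remain.

(i) Choose $r_k\downarrow0$ with $\mu(B(y,r_k))\le2^{-k^2}$, and apply Lemma~\ref{blocks} to $C_k=B(y,r_k)$. For almost every $x$, it gives $R(x,r_k)\le1+(k+2)/k^2$ for infinitely many $k$.

(ii) Let $C_k$ be the smallest closed ball centered at $y$ of measure at least $2^{-k^2}$. It exists: the number
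\[
\rho_k=\inf\{r>0:\mu(B(y,r))\ge2^{-k^2}\}
\]
is finite and positive, and $B(y,\rho_k)=\bigcap_{m\ge1}B(y,\rho_k+1/m)$ has measure at least $2^{-k^2}$. The $C_k$ decrease, so for almost every $x$ Lemma~\ref{blocks} gives $\tau_{C_k}(x)\le2^{k^2+k+2}$ for all large $k$. If $r$ is small and has level $k$, then $B(y,r)\supset C_{k+1}$, and hence
\begin{equation}\label{up}
\log\tau_{B(y,r)}(x)\le(k+1)^2+k+3 .
\end{equation}
Thus $R(x,r)\le\bigl((k+1)^2+k+3\bigr)/k^2$, which tends to $1$.
\end{proof}

\begin{remark}
The proof of (ii) also gives a speed of convergence. Put $L=-\log\mu(B(y,r))$, so that $k^2<L\le(k+1)^2$ by \eqref{level}. Then \eqref{low} and \eqref{up} show that, for almost every $x$ and all sufficiently small $r$,
\[
\bigl|\log\tau_{B(y,r)}(x)-L\bigr|\le3\sqrt L+4 .
\]
\end{remark}

\section{Waiting time under other assumptions}\label{other}

We keep the setting of Section~\ref{main}. First we show that only a lower bound on the number of visits is needed in part (ii).

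\begin{proposition}
Let the balls be closed. Suppose that every decreasing divergent sequence of balls centered at $y$ satisfies $\liminf_N S_N(x)/E_N>0$ for almost every $x$. Then $\lim_{r\to0}R(x,r)=1$ for almost every $x$.
\end{proposition}

\begin{proof}
Take $C_k$ as in the proof of Theorem~\ref{bcwt}(ii), and form the sequence of Lemma~\ref{blocks} with $(k!)^3$ in place of $2^k$. Then $E_{N_k}/(k!)^3\to1$. Since $\int S_N\,d\mu=E_N$, Markov's inequality gives
\[
\mu\{x:S_{N_{k-1}}(x)>k^2E_{N_{k-1}}\}\le k^{-2}.
\]
By the first Borel-Cantelli lemma, $S_{N_{k-1}}(x)/E_{N_k}\to0$ for almost every $x$. The assumption then yields $S_{N_k}(x)>S_{N_{k-1}}(x)$ for all large $k$, so that
\[
\tau_{C_k}(x)\le N_k\le E_{N_k}/\mu(C_k)\le 2^{k^2+O(k\log k)}.
\]
A ball of level $k$ contains $C_{k+1}$, so $\limsup_{r\to0}R(x,r)\le1$. Proposition~\ref{lower} completes the proof.
\end{proof}

\begin{remark}
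Theorem~\ref{bcwt}(ii) is also true for open balls. Assume its hypothesis for open balls, and let $\{A_n\}$ be a decreasing divergent sequence of closed balls centered at $y$. Enlarge them to a decreasing sequence of open balls $A_n'$ with $\mu(A_n'\setminus A_n)\le2^{-n}$. This changes $E_N$ by a bounded amount and, by the first Borel-Cantelli lemma, does the same to $S_N(x)$ for almost every $x$. So $\{A_n\}$ is SBC, and the conclusion holds for closed balls. Every open ball contains a concentric closed ball with at least half its measure, so the upper bound passes to open balls. The lower bound is Proposition~\ref{lower}.
\end{remark}

\begin{remark}
In \cite[Section~4]{BP} the BC and SBC assumptions are made with $\sum_{n\le N}\mu(A_n)^s$ in place of $E_N$, for some $s\ge1$. The conclusions are $\liminf R\le s$ and $\limsup R\le s$ respectively. The proof above gives these too. With $\ell_k=\lceil2^k/\mu(C_k)^s\rceil$, the argument of Lemma~\ref{blocks} yields $\tau_{C_k}(x)\le2^{k+2}/\mu(C_k)^s$ in place of \eqref{hit}, and the same two choices of $C_k$ apply.
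\end{remark}

\end{document}
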